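\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Sharp Pathwise Uniqueness for a Stochastic\\ Inviscid Dyadic Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The inviscid dyadic model with formally conservative multiplicative noise is
known to be well posed in law. We prove that, for arbitrary positive
coefficients and every initial condition in $l^2$, it has a strong solution,
which is pathwise unique among all solutions with trajectories in
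$L^2(0,T;l^2)$. No moment condition is required. The exponent is optimal: for
suitable coefficients even uniqueness in law fails in $L^p(0,T;l^2)$, for
every $p<2$.
\end{abstract}

\section{Introduction}

The inviscid dyadic model of turbulence is the system
\[
\frac{dX_n}{dt}=k_{n-1}X_{n-1}^2-k_nX_nX_{n+1},\qquad X_n(0)=x_n,\qquad n\ge1,
\]
where $k_n>0$ for $n\ge1$, $k_0=0$ and $X_0=0$. Like the Euler equations, it
has a quadratic nonlinearity which formally conserves the energy
$\|X\|^2=\sum_nX_n^2$. When the coefficients grow geometrically, its Cauchy
problem in $l^2$ can have several solutions \cite{BFMdet}.

Barbato, Flandoli and Morandin \cite{BFM} proposed the random perturbation
\begin{equation}\label{strat}
dX_n=(k_{n-1}X_{n-1}^2-k_nX_nX_{n+1})\,dt
+\sigma k_{n-1}X_{n-1}\circ dW_{n-1}-\sigma k_nX_{n+1}\circ dW_n,
\end{equation}
where $\sigma\neq0$ and the $W_n$ are independent Brownian motions. For
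arbitrary coefficients and $x\in l^2$ they proved weak existence, and
uniqueness in law among the solutions such that
\begin{equation}\label{expint}
E\Big[e^{\sigma^{-2}\int_0^T\|X(t)\|^2dt}
\Big(1+\int_0^TX_i^4(t)\,dt\Big)^2\Big]<\infty\qquad\text{for all }i.
\end{equation}
They left open whether the solution is determined by the noise. We show that it
is, and we replace (\ref{expint}) by the much weaker condition
\begin{equation}\label{L2}
\int_0^T\|X(t)\|^2\,dt<\infty\qquad\text{a.s.}
\end{equation}
The notion of solution is that of \cite{BFM}, recalled in the next section.

\begin{theorem}\label{main}
Let $(k_n)_{n\ge1}$ be any positive sequence, and let $\sigma\ne0$, $T>0$,
$x\in l^2$. On any filtered probability space carrying the Brownian motions
$W=(W_n)$ the following hold.
\begin{enumerate}
\item[(i)] Equation (\ref{strat}) has a solution $X^x$ on $[0,T]$ with initial
condition $x$, which is adapted to the completed filtration of $W$ and
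satisfies $\sup_t\|X^x(t)\|\le\|x\|$ a.s.
\item[(ii)] Every solution with initial condition $x$, driven by $W$ and
satisfying (\ref{L2}), is indistinguishable from $X^x$.
\item[(iii)] There is an absolute constant $c$ such that, for $y\in l^2$ and
$Z=X^x-X^y$,
\[
\sum_{n,l\ge1}\big(E[Z_n(t)Z_l(t)]\big)^2\le
2\exp\Big(c\,\frac{\|x\|^2+\|y\|^2}{\sigma^2}\,t\Big)\|x-y\|^4 .
\]
\end{enumerate}
\end{theorem}

Notice that the bound in (iii) does not involve the coefficients. One may ask
whether (\ref{L2}) can be dropped too. It cannot, and its exponent cannot be
lowered.

\begin{theorem}\label{sharp}
Given $\sigma\ne0$, there is a positive sequence $(k_n)$ with the following
property. For every $x\in l^2$ and $T>0$, equation (\ref{strat}) has a weak
solution $X$ with initial condition $x$, whose law is different from that of
$X^x$, such that
\begin{equation}\label{blow}
\sup_{0<t\le T}t^{1+\varepsilon}\|X(t)\|^2<\infty
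\qquad\text{a.s., for every }\varepsilon>0 .
\end{equation}
In particular, the trajectories of $X$ belong a.s. to $L^p(0,T;l^2)$ for every
$p<2$.
\end{theorem}

Theorem \ref{main} is proved in sections \ref{sec moments} and
\ref{sec girsanov}, Theorem \ref{sharp} in section \ref{sec sharp}. The
threshold is formally the same as in the work of Cheskidov and Luo \cite{CL} on
the Navier--Stokes equations, but the constructions are unrelated.

The Girsanov method of \cite{BFM} has been used to prove anomalous dissipation
\cite{BFMan}, and has been extended to trees \cite{Bia}, to the GOY and Sabra
models \cite{BM}, to long range noise \cite{LW} and to dyadic MHD \cite{DPO}.
In all these works uniqueness is in law. In general this does not imply
pathwise uniqueness, even for additive noise \cite{HR}. Strong well posedness
is known for the linear part of (\ref{strat}) \cite{BFM,BFNZ,BiM}, and for
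dyadic models with additive noise in the presence of positivity \cite{ABCFP} or
viscosity \cite{Rom}. To our knowledge it was not known for (\ref{strat}), even
for $k_n=\lambda^n$. The closest results in spirit concern the 2D Euler
equations with rough Kraichnan noise, where Coghi and Maurelli \cite{CM}
obtained pathwise uniqueness from a gain of regularity in negative Sobolev
norms; see also \cite{BG}.

Since the $k_n$ are arbitrary, we have no such scale of norms to rely on. We
study instead all the joint moments of two solutions. They solve a linear
system of equations for tensors, in which the noise produces a Dirichlet form.
The half turn in the plane of the modes $n,n+1$ belongs to the group of
rotations generated by the $n$-th noise, and it reverses the sign of the $n$-th
nonlinear interaction. This allows the Dirichlet form to absorb the factor
$k_n$, whatever its size. A positivity property of moments then closes the
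system of estimates. The control of a quadratic term by a Dirichlet form on
tensor spaces is reminiscent of the work of Gubinelli and Perkowski \cite{GP}
on the stochastic Burgers equation. The comparison of two sequences of
approximations goes back to Gy\"ongy and Krylov \cite{GK}. The last step, from
strong existence and joint uniqueness in law to pathwise uniqueness, is
Engelbert's argument, see \cite{Che,Kur}.

The coefficients in Theorem \ref{sharp} are specially chosen, and we do not
know whether (\ref{L2}) is needed when $k_n=\lambda^n$. Our estimates
degenerate as $\sigma\to0$, so they say nothing about the zero-noise limit.

\section{It\^o formulation}

Replacing $X$, $k_n$, $W_n$ by $X/|\sigma|$, $|\sigma|k_n$,
$\mathrm{sign}(\sigma)W_n$ reduces both theorems to the case $\sigma=1$, which
we assume from now on. The It\^o form of (\ref{strat}) is
\begin{equation}\label{ito}
\begin{split}
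dX_n={}&k_{n-1}X_{n-1}(X_{n-1}\,dt+dW_{n-1})-k_nX_{n+1}(X_n\,dt+dW_n)\\
&-\tfrac12(k_n^2+k_{n-1}^2)X_n\,dt .
\end{split}
\end{equation}

\begin{definition}
A (weak) solution on $[0,T]$ with initial condition $x\in l^2$ consists of a
filtered probability space $(\Omega,F_t,P)$, independent $F_t$-Brownian motions
$(W_n)_{n\ge1}$, and an $l^2$-valued process $X$ with continuous adapted
components, such that $X(0)=x$ and (\ref{ito}) holds in integral form for each
$n\ge1$.
\end{definition}

Laws are taken on $C([0,T];\mathbb R)^{\mathbb N}$, and filtrations are right
continuous and completed. Let $(e_n)$ be the canonical basis of $l^2$ and
define the antisymmetric operators
\[
A_nz=k_n(z_ne_{n+1}-z_{n+1}e_n).
\]
Then (\ref{ito}) is the componentwise form of
\begin{equation}\label{vec}
dX=\sum_{n}\Big(X_nA_nX\,dt+A_nX\,dW_n+\tfrac12A_n^2X\,dt\Big).
\end{equation}

With $B_n(t)=W_n(t)+\int_0^tX_n\,ds$, a solution $X$ also satisfies the linear
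equations
\begin{equation}\label{lin}
d\xi_i=k_{i-1}\xi_{i-1}\,dB_{i-1}-k_i\xi_{i+1}\,dB_i
-\tfrac12(k_i^2+k_{i-1}^2)\xi_i\,dt .
\end{equation}
If continuous adapted processes $\xi_1,\dots,\xi_{n+1}$ satisfy (\ref{lin}) for
$i\le n$, It\^o's formula and a telescopic sum give
\begin{equation}\label{flux}
d\sum_{i\le n}\xi_i^2=k_n^2(\xi_{n+1}^2-\xi_n^2)\,dt-2k_n\xi_n\xi_{n+1}\,dB_n .
\end{equation}

\begin{definition}
The Galerkin solution of dimension $N$ with initial condition $x$ is the
process $X^{x,N}$ such that $X^{x,N}_n=0$ for $n>N$, while for $n\le N$ it
satisfies (\ref{ito}) and $X^{x,N}_n(0)=x_n$.
\end{definition}

We do not set $k_N=0$ in this truncation. By (\ref{flux}) with $n=N$,
\begin{equation}\label{decr}
d\|X^{x,N}\|^2=-k_N^2(X^{x,N}_N)^2\,dt\le0 .
\end{equation}
As the coefficients are locally Lipschitz, $X^{x,N}$ exists globally, is unique
and is adapted to the completed filtration of $W$.

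\section{Auxiliary linear system for the moments}\label{sec moments}

Let $\cH=l^2\times l^2$, and let $\cH_p=\cH^{\otimes p}$ be its Hilbert tensor
power, that is $l^2((\mathbb N\times\{1,2\})^p)$. A tensor is called finite if
it has finitely many nonzero coordinates. Operators on $l^2$ act on $\cH$ by
acting on both components, and a superscript $(i)$ denotes the action on the
$i$-th factor of a tensor. Set
\[
D_n=\sum_{i=1}^pA_n^{(i)},\qquad
\cE(\phi,\psi)=\sum_{n\ge1}\la D_n\phi,D_n\psi\ra,\qquad
\cE(\phi)=\cE(\phi,\phi).
\]
Each $D_n$ is antisymmetric on $\cH_p$, with norm at most $pk_n$. The tensors
with $\cE(\phi)<\infty$ form a Hilbert space for the norm
$(\|\phi\|^2+\cE(\phi))^{1/2}$. We call $\cV_p$ the closure of the finite
tensors in this space.

Let $\chi_n$ be the orthogonal projection of $l^2$ onto the span of
$e_n,e_{n+1}$. For $U=(X,Y)$ and $V=(V',V'')$ in $\cH$ define
\[
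\beta_n(V\otimes U)=(X_nA_nV',\,Y_nA_nV''),\qquad
\tilde\beta_n(V\otimes U)=(X_nA_nV'+V'_nA_nY,\,0).
\]
Each of these maps is the sum of two tensor products of an operator of norm
$k_n$ with a coordinate functional. Hence $\beta_n:\cH_2\to\cH$ is linear and
satisfies
\begin{equation}\label{local}
\|\beta_n\|\le2k_n,\qquad \beta_n=\chi_n\,\beta_n\,(\chi_n\otimes\chi_n),
\end{equation}
and the same is true of $\tilde\beta_n$. For $i\le p$ let
$\Gamma_{n,i}:\cH_{p+1}\to\cH_p$ be the operator
\[
V_1\otimes\dots\otimes V_p\otimes U\longmapsto
V_1\otimes\dots\otimes\beta_n(V_i\otimes U)\otimes\dots\otimes V_p ,
\]
and set
\[
b_p(\phi,\psi)=\sum_{i=1}^p\sum_{n\ge1}\la\phi,\Gamma_{n,i}\psi\ra .
\]
For $p\ge2$ define $\tilde b_p$ in the same way, with $\tilde\beta_n$ in place
of $\beta_n$ when $i=1,2$. The following estimate is the key to the proof.

\begin{lemma}\label{parity}
For $\phi\in\cV_p$ and $\psi\in\cV_{p+1}$ the series defining $b_p$ converges
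absolutely, and
\[
|b_p(\phi,\psi)|\le5p\big(\cE(\phi)^{1/2}\|\psi\|+\|\phi\|\,\cE(\psi)^{1/2}\big).
\]
The same holds for $\tilde b_p$.
\end{lemma}

\begin{proof}
We use only (\ref{local}). Fix $n,i$ and write $\Gamma=\Gamma_{n,i}$. The half
turn $\exp(\pi A_n/k_n)$ equals $I-2\chi_n$. Its tensor power is the orthogonal
operator $\Theta=\exp(\pi D_n/k_n)$. Since $s\mapsto\exp(sD_n)$ is a group of
isometries,
\[
\|\phi-\Theta\phi\|\le\frac{\pi}{k_n}\|D_n\phi\|,\qquad
\|\psi-\Theta\psi\|\le\frac{\pi}{k_n}\|D_n\psi\| .
\]
By (\ref{local}), the half turn changes the sign of both arguments of $\beta_n$
and also of its value. Hence $\Gamma\Theta=-\Theta\Gamma$, and
\[
2\la\phi,\Gamma\psi\ra=\la\phi,\Gamma\psi\ra-\la\Theta\phi,\Gamma\Theta\psi\ra
=\la\phi-\Theta\phi,\Gamma\psi\ra+\la\Theta\phi,\Gamma(\psi-\Theta\psi)\ra .
\]
Moreover $\|\Gamma\|\le2k_n$, $\Gamma=\chi_n^{(i)}\Gamma\chi_n^{(i)}$, and
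$\chi_n^{(i)}$ commutes with $\Theta$. Therefore
\[
|\la\phi,\Gamma\psi\ra|\le
\pi\big(\|D_n\phi\|\,\|\chi_n^{(i)}\psi\|+\|\chi_n^{(i)}\phi\|\,\|D_n\psi\|\big).
\]
Now sum over $n$ and $i$, using the Cauchy--Schwarz inequality, the bound
$\sum_n\chi_n\le2I$ and $\pi\sqrt2<5$.
\end{proof}

Fix $\rho>0$ and set $w_p=(2\rho^2)^{-p}$.

\begin{lemma}\label{sum}
Let $q\in\{1,2\}$. For $p\ge q$ let
$m_p\in C([0,T];\cH_p)\cap L^2(0,T;\cV_p)$ satisfy
\begin{equation}\label{energy}
\|m_p(t)\|^2+\int_0^t\cE(m_p)\,ds=\|m_p(0)\|^2+2\int_0^tb_p(m_p,m_{p+1})\,ds,
\end{equation}
or the same identities with $\tilde b_p$. Assume that
$\sum_pw_p\int_0^T\cE(m_p)\,ds<\infty$, and that
$\|m_p(t)\|^2\le\rho^{2p}a(t)$ for all $p$ and $t$, with $a$ bounded and
measurable. Then
\[
\sum_{p\ge q}w_p\Big(\|m_p(t)\|^2+\frac12\int_0^t\cE(m_p)\,ds\Big)
\le2^{1-q}a(0)+1800\rho^2\int_0^ta(s)\,ds .
\]
\end{lemma}

\begin{proof}
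By Lemma \ref{parity} and Young's inequality,
\[
2|b_p(m_p,m_{p+1})|\le\frac14\cE(m_p)+\frac{1}{8\rho^2}\cE(m_{p+1})
+100p^2\big(\|m_{p+1}\|^2+2\rho^2\|m_p\|^2\big).
\]
Multiply (\ref{energy}) by $w_p$ and sum over $p$. Since
$w_p/(8\rho^2)=w_{p+1}/4$, the first two terms above are absorbed by one half
of the finite quantity $\sum_pw_p\int_0^t\cE(m_p)\,ds$. The last term, after
multiplication by $w_p$, is at most $300\rho^2p^22^{-p}a$, and
$\sum_{p\ge1}p^22^{-p}=6$. Finally
$\sum_{p\ge q}w_p\|m_p(0)\|^2\le2^{1-q}a(0)$.
\end{proof}

Take now $x,y\in l^2$ with $\|x\|^2+\|y\|^2\le\rho^2$, and two Galerkin
solutions driven by the same noise. Put
\[
U=(X^{x,N},X^{y,M}),\qquad V=\Delta U,\qquad\text{where }\Delta(X,Y)=(X-Y,0).
\]
By (\ref{decr}), $\|U(t)\|\le\rho$. Define
\[
u_p(t)=E\big[U(t)^{\otimes p}\big]\quad(p\ge1),\qquad
v_p(t)=E\big[V(t)^{\otimes2}\otimes U(t)^{\otimes(p-2)}\big]\quad(p\ge2).
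\]
These are finite tensors. By (\ref{vec}), the coordinates of $U$ in
$\mathcal K=\mathbb R^N\times\mathbb R^M\subset\cH$ satisfy
\[
dU=\sum_n\Big(\beta_n(U\otimes U)\,dt+A_nU\,dW_n+\tfrac12A_n^2U\,dt\Big).
\]
Since $X_nA_nX-Y_nA_nY=X_nA_n(X-Y)+(X-Y)_nA_nY$, the coordinates of $V$ of
index at most $N\wedge M$ satisfy
\[
dV=\sum_n\Big(\tilde\beta_n(V\otimes U)\,dt+A_nV\,dW_n+\tfrac12A_n^2V\,dt\Big).
\]
Apply It\^o's formula to products of coordinates. The terms
$\frac12(A_n^{(i)})^2$ and the covariations $\frac12A_n^{(i)}A_n^{(j)}$,
$i\ne j$, add up to $\frac12D_n^2$. All processes are bounded, so taking
expectations we get
\begin{align}
\frac{d}{dt}\la u_p,\phi\ra&=-\tfrac12\cE(u_p,\phi)+b_p(\phi,u_{p+1}),
\label{equ}\\
\frac{d}{dt}\la v_p,\phi\ra&=-\tfrac12\cE(v_p,\phi)+\tilde b_p(\phi,v_{p+1}).
\label{eqv}
\end{align}
Equation (\ref{equ}) holds for all $\phi\in\mathcal K^{\otimes p}$. Equation
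(\ref{eqv}) holds for any given finite $\phi$, as soon as $N$ and $M$ are large
enough. For finite $\phi$, the right hand sides involve a finite set of
coordinates of the moments, which depends only on $\phi$.

\begin{lemma}\label{apriori}
For all $N$ and $M$,
\[
\sum_{p\ge2}w_p\int_0^T\cE(v_p)\,dt\le8\,(1+1800\rho^2T).
\]
\end{lemma}

\begin{proof}
Since $u_p(t)$ lies in the finite dimensional space $\mathcal K^{\otimes p}$,
we may take $\phi=u_p(t)$ in (\ref{equ}). This gives (\ref{energy}) for
$m_p=u_p$. Moreover $\|u_p\|\le\rho^p$ and
$\cE(u_p)\le p^2\rho^{2p}\sum_{n\le N\vee M}k_n^2$. Thus Lemma \ref{sum}
applies with $q=1$ and $a=1$, and yields
$\sum_pw_p\int_0^T\cE(u_p)\,dt\le2(1+1800\rho^2T)$. Finally
$v_p=\Delta^{(1)}\Delta^{(2)}u_p$, where $\Delta$ has norm $\sqrt2$ and
commutes with every $A_n$. Hence $\cE(v_p)\le4\cE(u_p)$.
\end{proof}

\begin{proposition}\label{limit}
Let $N_j,M_j\to\infty$ and $Z^j=X^{x,N_j}-X^{y,M_j}$. Along a subsequence,
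$E[Z^j_n(t)Z^j_l(t)]$ converges uniformly in $t$, for all $n,l$, to a limit
$c_{nl}(t)$ such that
\[
\sum_{n,l}c_{nl}(t)^2\le2e^{7200\rho^2t}\|x-y\|^4 .
\]
\end{proposition}

\begin{proof}
Add a superscript $j$ to the objects associated with $(N_j,M_j)$. By
(\ref{equ}), each coordinate of $u_p^j$ is bounded and Lipschitz in $t$,
uniformly for large $j$. By a diagonal argument we may assume that all these
coordinates converge uniformly in $t$. The ball $\{\|U\|\le\rho\}$ is compact
and metrizable for coordinatewise convergence, and polynomials in finitely many
coordinates are dense among the continuous functions on it. Hence, for each
$t$, the law of $U^j(t)$ converges to a probability measure $\mu_t$ on this
ball, with $\mu_0=\delta_{(x,y)}$. The coordinates of $v_p^j$ converge,
uniformly in $t$, to those of
\[
m_p(t)=\int(\Delta U)^{\otimes2}\otimes U^{\otimes(p-2)}\,\mu_t(dU).
\]

By Lemma \ref{apriori}, $(v_p^j)_j$ is bounded in $L^2(0,T;\cV_p)$. Therefore
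$m_p$ belongs to this space, and $\sum_pw_p\int_0^T\cE(m_p)\,dt<\infty$ by
lower semicontinuity. The integral form of (\ref{eqv}) passes to the limit for
every finite $\phi$. By Lemma \ref{parity} and density, it extends to all
$\phi\in\cV_p$ and shows that $m_p'\in L^2(0,T;\cV_p')$.

We now use the Lions--Magenes lemma \cite[Ch.~III, Lemma 1.2]{Tem}: if
$\cV\subset\cH\subset\cV'$ is a Hilbert triple, $m\in L^2(0,T;\cV)$ and
$m'\in L^2(0,T;\cV')$, then $m$ has a version in $C([0,T];\cH)$ and
$\frac{d}{dt}\|m\|^2=2\la m',m\ra$. Since $m_p$ has continuous coordinates, it
coincides with this version. Thus $(m_p)_{p\ge2}$ satisfies (\ref{energy}) with
$\tilde b_p$.

Because $\mu_t$ is a positive measure, all the $m_p$ are controlled by $m_2$:
\[
\|m_p(t)\|^2=\iint\la\Delta U,\Delta\bar U\ra^2\la U,\bar U\ra^{p-2}
\,\mu_t(dU)\,\mu_t(d\bar U)\le\rho^{2(p-2)}\|m_2(t)\|^2 .
\]
So Lemma \ref{sum} applies with $q=2$ and $a(t)=\rho^{-4}\|m_2(t)\|^2$. Keeping
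only the term $w_2\|m_2(t)\|^2=a(t)/4$ on the left, we obtain
\[
a(t)\le2a(0)+7200\rho^2\int_0^ta(s)\,ds .
\]
Since $\|m_2(t)\|^2=\sum_{n,l}c_{nl}(t)^2$ and $\|m_2(0)\|^2=\|x-y\|^4$,
Gronwall's lemma concludes the proof.
\end{proof}

\section{Girsanov transform}\label{sec girsanov}

In this section we localize the argument of \cite{BFM}, from which we take both
the change of measure and the monotonicity in $n$ of the second moments. A
similar localization is used in \cite{GL} for fluid equations with transport
noise.

\begin{proposition}\label{law}
Let $X$ be a solution with initial condition $x$ which satisfies (\ref{L2}).
Then $\sup_t\|X(t)\|\le\|x\|$ a.s., and the joint law of $(X,W)$ depends only
on $x$ and on the coefficients.
\end{proposition}

\begin{proof}
Let $B_n=W_n+\int_0^\cdot X_n\,ds$. Let $Y^N$ solve the finite linear system
(\ref{lin}) for $i\le N$, with $Y^N_i(0)=x_i$ for $i\le N$ and $Y^N_i=0$ for
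$i>N$. By (\ref{flux}), $\|Y^N(t)\|\le\|x\|$.

Given $R>0$, set $\tau=T\wedge\inf\{t:\int_0^t\|X\|^2ds\ge R\}$ and
\[
\frac{dQ}{dP}=\exp\Big(-\sum_n\int_0^\tau X_n\,dW_n
-\frac12\int_0^\tau\|X\|^2ds\Big).
\]
By Novikov's criterion and Girsanov's theorem \cite[Ch.~10]{DZ}, $Q$ is a
probability measure equivalent to $P$, under which the processes
$W_n(t)+\int_0^{t\wedge\tau}X_n\,ds$ are independent Brownian motions. Up to
time $\tau$ they coincide with the $B_n$.

The difference $\xi=X-Y^N$ satisfies (\ref{lin}) and $\xi_i(0)=0$ for $i\le N$,
and $\xi_{N+1}=X_{N+1}$. For $n\le N$, stop (\ref{flux}) at $\tau\wedge\theta$,
where $\theta$ runs through a sequence of stopping times reducing the
stochastic integral. The left hand side is nonnegative, so
\[
E^Q\int_0^{\tau\wedge\theta}\xi_n^2\,dt\le
E^Q\int_0^{\tau\wedge\theta}\xi_{n+1}^2\,dt .
\]
We remove $\theta$ by monotone convergence and iterate in $n$, to obtain
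\[
E^Q\int_0^\tau(X_n-Y^N_n)^2\,dt\le E^Q\int_0^\tau X_{N+1}^2\,dt,\qquad n\le N.
\]
The right hand side tends to zero as $N\to\infty$, since its sum over $N$ is at
most $R$. By (\ref{L2}), $P(\tau=T)\to1$ as $R\to\infty$. Hence
\begin{equation}\label{convY}
\int_0^T(X_n-Y_n^N)^2\,dt\to0\quad\text{in probability, for each }n .
\end{equation}
It follows that $\|X(t)\|\le\|x\|$ for a.e. $(\omega,t)$. By continuity of the
components, a.s. this holds for all $t$.

Now take $R>T\|x\|^2$, so that $\tau=T$ and $B$ is a sequence of independent
Brownian motions under $Q$. Each $Y^N$ is the strong solution of a finite
dimensional linear equation driven by $B$. So the law of $(Y^N,B)$ under $Q$ is
determined by $x$ and the coefficients, and by (\ref{convY}) the same is true
of the law of $(X,B)$. Finally $W_n=B_n-\int_0^\cdot X_n\,ds$ and
\[
\frac{dP}{dQ}=\exp\Big(\sum_n\int_0^TX_n\,dB_n-\frac12\int_0^T\|X\|^2ds\Big),
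\]
where the stochastic integrals are limits in probability of Riemann sums. Thus
the law of $(X,B)$ under $Q$ determines that of $(X,W)$ under $P$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

(i) Apply Proposition \ref{limit} with $y=x$. Since the sequences $N_j,M_j$ are
arbitrary, $(X_n^{x,N})_N$ is a Cauchy sequence in $L^2(\Omega\times[0,T])$ for
each $n$. These processes are bounded by $\|x\|$, so the products
$X_n^{x,N}X_l^{x,N}$ also form Cauchy sequences. By (\ref{ito}) and Doob's
inequality, $(X_n^{x,N})_N$ is then Cauchy in
$L^2(\Omega;C([0,T];\mathbb R))$. The limit $X^x$ satisfies (\ref{ito}), is
adapted to the completed filtration of $W$, and obeys $\|X^x(t)\|\le\|x\|$.

(ii) By (i), $X^x=\Phi(W)$ a.s. for a Borel map $\Phi$. If $X$ is another
solution satisfying (\ref{L2}), Proposition \ref{law} shows that $(X,W)$ has
the same law as $(\Phi(W),W)$. This law is concentrated on the graph of $\Phi$,
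so $X=\Phi(W)=X^x$ a.s.

(iii) We may assume $(x,y)\ne(0,0)$. Apply Proposition \ref{limit} with
$N_j=M_j=j$ and $\rho^2=\|x\|^2+\|y\|^2$. By the convergence proved in (i),
$c_{nl}(t)=E[Z_n(t)Z_l(t)]$. This gives the claim with $c=7200$.\qed

\section{Energy coming from infinity}\label{sec sharp}

To prove Theorem \ref{sharp} we put a large amount of energy on a high mode at
time zero. Most of it is dissipated, but a small fraction reaches the low
modes, and we need this fraction to be almost deterministic. For this purpose
we split the modes into long blocks, inside which the noise mixes very quickly.

\subsection{Choice of the coefficients}

For $j\ge1$ let $L_j=2j^2$, $n_j=L_1+\dots+L_j$ and
$I_j=\{n_{j-1}+1,\dots,n_j\}$, with $n_0=0$. We take
\[
k_{n_j}=2^{j/2},\qquad k_n=K_j\quad\text{for }n\in I_j\setminus\{n_j\},
\]
where the numbers $K_j\ge8^jL_j$ are chosen below. Put
$S_j(z)=\sum_{n\in I_j}z_n^2$. Let $\mathcal P_j$ be the finite set made of the
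polynomials
\[
z_m^4-\frac{3S_j(z)^2}{L_j(L_j+2)}\quad(m\in I_j)
\qquad\text{and, if }j\ge2,\qquad z_{n_{j-1}}^2z_{n_{j-1}+1}.
\]
The next lemma is an instance of the classical method of averaging by means of
a Poisson equation.

\begin{lemma}\label{average}
The $K_j$ can be chosen so that the following holds for all $T>0$,
$\Lambda\ge1$ and $J\ge1$. Let $X$ be a Galerkin solution of dimension $n_J$,
and let $\tau\le T$ be a stopping time such that $S_l(X(t))\le2^l\Lambda$ for
all $l$ and $t\le\tau$. Then, for $j\le J$ and $g\in\mathcal P_j$,
\[
E\sup_{t\le\tau}\Big|\int_0^tg(X(s))\,ds\Big|\le2^{-j}\Lambda^3(1+T).
\]
\end{lemma}

\begin{proof}
Let $\mathcal R_n=z_n\partial_{n+1}-z_{n+1}\partial_n$ and
$\mathcal L_j=\frac12\sum_{n\in I_j\setminus\{n_j\}}\mathcal R_n^2$. We claim
that each $g\in\mathcal P_j$ equals $\mathcal L_j\psi$, for a polynomial $\psi$
of degree at most four in $z_1,\dots,z_{n_j}$ which does not depend on the
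$K_l$. For the cubic polynomial take $\psi=-2g$. For the others, consider the
homogeneous quartic polynomials on $\mathbb R^{I_j}$, with the scalar product
of $L^2$ of the unit sphere. On this finite dimensional space $\mathcal L_j$ is
symmetric. Its kernel consists of the polynomials annihilated by the
$\mathcal R_n$ which appear in it. The corresponding rotations generate
$SO(L_j)$, so the kernel is spanned by $S_j^2$, and the range consists of the
polynomials with zero mean on the sphere. The mean of $z_m^4$ is
$3/(L_j(L_j+2))$, which proves the claim.

Suppose that $K_1,\dots,K_{j-1}$ have been chosen. By It\^o's formula,
\[
d\psi(X)=\sum_{n\le n_j}\Big[\Big(\tfrac12k_n^2\mathcal R_n^2\psi
+k_nz_n\mathcal R_n\psi\Big)(X)\,dt+k_n\mathcal R_n\psi(X)\,dW_n\Big].
\]
The second order terms with $n\in I_j\setminus\{n_j\}$ add up to $K_j^2g(X)$.
All the other integrands are polynomials of degree at most five in
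$X_1,\dots,X_{n_j+1}$. Their coefficients are bounded by $K_j$ times a constant
depending only on $j$ and $K_1,\dots,K_{j-1}$. Up to time $\tau$ these
variables are bounded by $(2^{j+1}\Lambda)^{1/2}$. Dividing by $K_j^2$ and using
Doob's inequality, we bound the expectation in the statement by
$C_jK_j^{-1}\Lambda^3(1+T)$, where $C_j$ depends only on $j$ and
$K_1,\dots,K_{j-1}$. It suffices to take $K_j\ge\max(8^jL_j,2^jC_j)$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

Fix $x\in l^2$ and $T>0$. Below, $C$ denotes constants which may depend on $x$
and $T$, but not on $J$, $j$ or $n$. For $J\ge1$, $N=n_J$ and $n\le N$ set
\[
h_n^J=\sum_{i=n}^Nk_i^{-2},\qquad h_n=\sum_{i\ge n}k_i^{-2},\qquad
\gamma=\sum_nh_nx_n^2 .
\]
Since $2^{-j}\le\sum_{i\in I_j}k_i^{-2}\le2^{1-j}$, we have
\begin{equation}\label{h}
2^{-j}\le h_n^J\le h_n\le4\cdot2^{-j}\qquad\text{for }n\in I_j,\ j\le J .
\end{equation}
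Let $X=X^J$ be the Galerkin solution of dimension $N$ with initial condition
$(x_1,\dots,x_{N-1},2^{J/2},0,\dots)$. For $n\le N$ define
\[
H_n(t)=\sum_{i=n}^Nk_i^{-2}\sum_{m\le i}X_m^2(t)
=\sum_{m\le N}h^J_{m\vee n}X_m^2(t).
\]
The kernel $h_{m\vee n}$ is the Green function of the birth and death process
studied in \cite{BFMan}. By (\ref{flux}),
\begin{equation}\label{H}
H_n(t)+\int_0^tX_n^2\,ds=H_n(0)+G_n(t)+R_n(t),
\end{equation}
where
\[
G_n(t)=-2\sum_{i=n}^{N-1}\frac1{k_i}\int_0^tX_iX_{i+1}\,dW_i,\qquad
R_n(t)=-2\sum_{i=n}^{N-1}\frac1{k_i}\int_0^tX_i^2X_{i+1}\,ds .
\]
Since $h_N^J=2^{-J}$, we have $H_n(0)\le H_1(0)\le\gamma+1$, and
$H_1(0)\to\gamma+1$ as $J\to\infty$. Put $\Lambda=\gamma+2$ and
\[
\tau=\tau^J=T\wedge\inf\{t:H_1(t)\ge\Lambda\}.
\]
By (\ref{h}), $S_l(X(t))\le2^l\Lambda$ for $t\le\tau$, so Lemma \ref{average}
applies.

\medskip
\emph{Step 1: the nonlinear term.} The indices $i\in I_l\setminus\{n_l\}$
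contribute to $\sup_{t\le\tau}|R_n|$ at most
$2TL_lK_l^{-1}(2^l\Lambda)^{3/2}\le C2^{-l}$. The index $i=n_l$, with $l<J$,
contributes at most $C2^{-l}$ in expectation, by Lemma \ref{average} for the
cubic element of $\mathcal P_{l+1}$. Hence
\begin{equation}\label{R}
E\sup_{t\le\tau}|R_n(t)|\le C2^{-j}\qquad\text{for }n\in I_j .
\end{equation}

\emph{Step 2: second moments.} The process $G_n(\cdot\wedge\tau)$ is a
martingale. Taking expectations in (\ref{H}) we find
\begin{equation}\label{second}
E\int_0^\tau X_n^2\,ds\le C .
\end{equation}
Integration by parts in (\ref{H}) gives
\[
\tau H_n(\tau)+\int_0^\tau sX_n^2\,ds
=\int_0^\tau H_n\,ds+\int_0^\tau s\,dG_n+\int_0^\tau s\,dR_n ,
\]
and the last term is at most $2T\sup_{t\le\tau}|R_n|$. By (\ref{h}), (\ref{R})
and (\ref{second}), for $n\in I_j$,
\[
E\int_0^\tau sX_n^2\,ds\le C\sum_{m\le N}h^J_{m\vee n}+C2^{-j}\le Cj^32^{-j}.
\]
For $\varepsilon\in(0,1]$, H\"older's inequality and (\ref{second}) give
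$E\int_0^\tau s^\varepsilon X_n^2\,ds\le C(j^32^{-j})^\varepsilon$. Summing
over $n$, we obtain
\begin{equation}\label{weighted}
\sup_JE\int_0^\tau s^\varepsilon\|X(s)\|^2\,ds<\infty .
\end{equation}

\emph{Step 3: the martingale term.} For $m\in I_l$, Lemma \ref{average}, the
bound $S_l\le2^l\Lambda$ and (\ref{second}) give
\[
E\int_0^\tau X_m^4\,ds\le\frac{3\cdot2^l\Lambda}{L_l^2}\,
E\int_0^\tau S_l(X)\,ds+C2^{-l}\le C\,\frac{2^l}{L_l}.
\]
Since $\sum_{i\in I_l}k_i^{-2}\le2^{1-l}$, it follows that, for $n\in I_j$,
\begin{equation}\label{G}
E[G_n(\tau)^2]\le2\sum_{i=n}^{N-1}k_i^{-2}E\int_0^\tau(X_i^4+X_{i+1}^4)\,ds
\le C\sum_{l\ge j}\frac1{L_l}\le\frac Cj .
\end{equation}

\emph{Step 4: short times.} For $0<\delta<T$ let
\[
\eta(\delta)=\sup_JE\sup_{t\le\delta\wedge\tau}|H_1(t)-H_1(0)| .
\]
Fix $j$ and use (\ref{H}) with $n=1$. Up to time $\tau$, $X_1^2$ and the
integrands of index $i\le n_{j-1}$ in $G_1$ and $R_1$ are bounded by a constant
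which depends on $j$ but not on $J$. The remaining terms, if any, add up to
$G_n+R_n$ with $n=n_{j-1}+1$. By (\ref{R}), (\ref{G}) and Doob's inequality,
\[
\eta(\delta)\le C(j)\sqrt\delta+Cj^{-1/2}.
\]
Hence $\eta(\delta)\to0$ as $\delta\to0$. On the event $\{\tau<T\}$ we have
$H_1(\tau)-H_1(0)\ge1$, and therefore
\begin{equation}\label{tau}
\sup_JP(\tau^J\le\delta)\le\eta(\delta).
\end{equation}

\emph{Step 5: passage to the limit.} By (\ref{decr}) the energy is
nonincreasing. So, for $\varepsilon\in(0,1]$ and $0<t\le T$,
\[
t^{1+\varepsilon}\|X(t)\|^2\le t^{1+\varepsilon}\|X(t\wedge\tau)\|^2
\le2\Big(\frac T\tau\Big)^2\int_0^\tau s^\varepsilon\|X(s)\|^2\,ds .
\]
By (\ref{weighted}) and (\ref{tau}), the random variables
\begin{equation}\label{tight}
\sup_{0<t\le T}t^{1+\varepsilon}\|X^J(t)\|^2,\qquad J\ge1,
\end{equation}
are bounded in probability. Together with (\ref{tau}), this shows that
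$\|X^J(\tau^J)\|$ is bounded in probability. Moreover
$H_1(t)\le\Lambda+h_1\|X(\tau)\|^2$ for all $t\le T$. By (\ref{h}),
$\sup_{t\le T}|X^J_n(t)|$ is then bounded in probability for each $n$.

Thus the drift and diffusion coefficients in each equation (\ref{ito}) are
bounded in probability, uniformly on $[0,T]$. It follows that the laws of
$(X^J,W)$ are tight on
$C([0,T];\mathbb R)^{\mathbb N}\times C([0,T];\mathbb R)^{\mathbb N}$. From now
on $(X,W)$ denotes a limit in law along a subsequence. The $W_n$ are
independent Brownian motions for the filtration generated by $(X,W)$. Each
equation in (\ref{ito}) involves finitely many components and has continuous
coefficients. It passes to the limit, because adapted continuous integrands
which converge in law jointly with the driving Brownian motions have convergent
It\^o integrals \cite[Theorem 2.2]{KP}. Also $X(0)=x$, since $X^J_n(0)=x_n$ for
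large $J$. The functional in (\ref{tight}) is lower semicontinuous, so $X$
satisfies (\ref{blow}). In particular $X(t)\in l^2$ for all $t\in[0,T]$, and
$X$ is a weak solution.

\medskip
\emph{Step 6: the laws are different.} Let $H(z)=\sum_nh_nz_n^2$, and write
$H_1^J$ for the process $H_1$ associated with $X^J$. Fix $t\in(0,T)$. The
variables $\|X^J(t)\|$ are bounded in probability, $h_n^J\uparrow h_n$ as
$J\to\infty$, and $h_n\to0$ as $n\to\infty$. Hence $H_1^J(t)$ converges in law
to $H(X(t))$ along our subsequence. By Step 4,
\[
P\big(|H_1^J(t)-H_1^J(0)|>\tfrac14\big)\le P(\tau^J\le t)+4\eta(t)\le5\eta(t).
\]
Since $H_1^J(0)\to\gamma+1$, we conclude that
\[
P\big(|H(X(t))-\gamma-1|>\tfrac12\big)\le5\eta(t)\longrightarrow0
\qquad\text{as }t\to0 .
\]
On the other hand, $X^x$ is bounded in $l^2$ and has continuous components, so
$H(X^x(t))\to\gamma$ a.s. as $t\to0$. The laws of $X$ and $X^x$ are therefore
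different.\qed

\end{document}
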